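\documentclass[envcountsame,reqno]{llncs}
\usepackage{times,amsmath,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dA}{\mathbb{A}}
\newcommand{\dF}{\mathbb{F}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Comm}{\mathsf{Comm}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\Lamp}{\mathsf{Lamp}}
\newcommand{\WP}{\mathsf{WP}}
\newcommand{\CWP}{\mathsf{CWP}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\coNEXP}{\mathsf{coNEXPTIME}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The Complexity of the Word Problem for Virtual Automorphisms of Graph Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
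\institute{}
\maketitle

\begin{abstract}
Whether a product of automorphisms of a graph group (right-angled Artin group)
is trivial can be decided in polynomial time. We study the same question for
isomorphisms between subgroups of finite index. It is in $\PSPACE$ for every
graph group, and it is $\coNP$-hard for every non-Abelian one. It is
$\PSPACE$-complete for non-Abelian free groups and for all non-complete chordal
graphs, and its compressed version is then $\EXPSPACE$-complete. In large rank,
the automorphisms of a free group and of one subgroup of index two already
suffice. We deduce that finitely generated simple groups found by Barnea et al.\
have $\PSPACE$-complete word problems. We also obtain a bireversible automaton
group with a $\coNP$-hard word problem.
\end{abstract}

\section{Introduction}

A product of $n$ fixed automorphisms of a group may map a generator to a word of
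length exponential in $n$. Such words have short descriptions by
\emph{straight-line programs}, and this observation has led to several efficient
algorithms. Schleimer \cite{Schl08} solved the word problem for the automorphism
group and the outer automorphism group of a free group in polynomial time. For a
\emph{graph group} $\dG(\Sigma,I)$, the same was achieved for
$\Aut(\dG(\Sigma,I))$ by Lohrey and Schleimer \cite{LoSchl07} and for
$\Out(\dG(\Sigma,I))$ by Haubold, Lohrey, and Mathissen \cite{HLM10}.

This paper is about the next larger group of symmetries. A \emph{virtual
automorphism} of a group $G$ is an isomorphism between two subgroups of finite
index. Up to restriction, virtual automorphisms form a group, the \emph{abstract
commensurator} $\Comm(G)$. For $G=\Z^n$ one passes from $\mathsf{GL}(n,\Z)$ to
$\mathsf{GL}(n,\mathbb{Q})$, and the word problem stays easy. For a non-Abelian
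free group $F$, the group $\Comm(F)$ is not finitely generated \cite{BaBo10}, so
one considers its finitely generated subgroups. Among them are Baumslag--Solitar
groups \cite{BoYo20} and a family of infinite simple groups discovered by Barnea,
Ershov, Le Boudec, Reid, Vannacci, and Weigel \cite{BELRVW25}. Bou-Rabee and
Studenmund \cite[Proposition~6]{BoSt18} proved that finitely generated subgroups
of $\Comm(G)$ have decidable word problems if $G$ is finitely presented, has
unique roots, and has a decidable word problem. This covers graph groups. We are
not aware of earlier bounds on the complexity for a non-Abelian graph group.

We show that polynomial space always suffices, and that the polynomial time
results above extend to commensurators only for Abelian graph groups, unless
$\mathsf{P}=\NP$. For non-Abelian free groups, and for a large class of other
graph groups, we determine the complexity exactly: the word problem is
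$\PSPACE$-complete and the compressed word problem is $\EXPSPACE$-complete. The
jump occurs at index two. If $F$ is free of large rank and $H\le F$ has index
two, then $\Aut(F)$ and $\Aut(H)$ both have word problems in $\mathsf{P}$, but
the group that they generate has a $\PSPACE$-complete word problem.

Our lower bounds use Barrington's simulation of Boolean gates by commutators
\cite{Bar89}. The closest earlier applications of this idea are due to W\"achter
and Wei{\ss} \cite{WaWe19} and to Bartholdi, Figelius, Lohrey, and Wei{\ss}
\cite{BFLW19}. The former constructed an automaton group with a
$\PSPACE$-complete word problem and an $\EXPSPACE$-complete compressed word
problem. The latter proved $\PSPACE$-hardness of compressed word problems for
wreath products. In our setting all maps have to be bijective and compatible with
the group structure. We deal with this by lifting maps that lose information,
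such as $j\mapsto\lfloor j/2\rfloor$, to permutations of a free group. The
exponential growth of automorphisms is then used to run through an entire truth
table.

\section{Preliminaries}

Maps are composed from right to left. Hardness refers to polynomial time many-one
reductions. The free group with basis $X$ is denoted by $F(X)$. Throughout the
paper, $A$ is the alternating group of degree five. It has $60$ elements, each of
which is a commutator.

\subsection{Straight-line programs}

A \emph{straight-line program} (SLP) is an acyclic context free grammar $\dA$
with exactly one production for each nonterminal. It generates a single word
$\val(\dA)$, whose length is at most exponential in the size of $\dA$. Let
$\Lambda$ be a group with a finite generating set that is closed under inverses.
The \emph{word problem} $\WP(\Lambda)$ asks whether a given word over the
generators represents $1$. In the \emph{compressed word problem} $\CWP(\Lambda)$,
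the word is given by an SLP. Up to reductions, neither problem changes if one
passes to another finite generating set or to a subgroup of finite index; see
\cite{Loh14}.

\subsection{Graph groups}

Let $(\Sigma,I)$ be a finite undirected graph without loops, and let $I(a)$ be
the set of neighbours of $a\in\Sigma$. The associated graph group is
$$\dG(\Sigma,I)=\langle\,\Sigma\mid ab=ba \text{ for } (a,b)\in I\,\rangle .$$
It is Abelian if and only if the graph is complete. Graph groups are linear over
$\Z$ \cite{DaJa00}, so their word problems can be solved in logarithmic space
\cite{LiZa77}. They are residually torsion-free nilpotent \cite{DuKr92}, and
hence have \emph{unique roots}: $g^m=h^m$ with $m\geq1$ implies $g=h$.

Two distinct non-adjacent vertices $u,v$ form a \emph{two-pair} if every path
from $u$ to $v$ meets $I(u)\cap I(v)$. Vertices in different components form a
two-pair, and so do distinct non-adjacent vertices with $I(u)\subseteq I(v)$.
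Moreover, every non-complete weakly chordal graph has a two-pair \cite{HHM89}.
Here, a graph is weakly chordal if neither it nor its complement has an induced
cycle of length at least five. Examples are forests, chordal graphs, and
cographs.

\subsection{Virtual automorphisms}

Two virtual automorphisms of $G$ are equivalent if they agree on a subgroup of
finite index. The equivalence classes form the group $\Comm(G)$ under composition
of partial maps. If $H\le G$ has finite index, then $\Comm(H)\cong\Comm(G)$.

Let $F$ be free of finite rank at least three. Following \cite{BELRVW25}, let
$A_2(F)\le\Comm(F)$ be generated by the groups $\Aut(H)$, where $H$ ranges over
the subgroups of index two. This group is finitely generated. It contains
$\Aut(F)$, since each elementary Nielsen automorphism preserves some subgroup of
index two. As $\Aut(F)$ permutes these subgroups transitively, $A_2(F)$ is
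generated by $\Aut(F)$ and a single $\Aut(H)$. For the same reason it contains
every isomorphism between two subgroups of index two.

\section{Main results}\label{sec:main}

Fix a graph group $G$ and a finite set $\Phi$ of virtual automorphisms of $G$
that is closed under inverses. The word problem for the subgroup of $\Comm(G)$
generated by $\Phi$ reads as follows.

\medskip\noindent
INPUT: A word $\phi_n\cdots\phi_1\in\Phi^*$.\\
QUESTION: Is $\phi_n\circ\cdots\circ\phi_1$ the identity on a subgroup of finite
index in $G$?

\begin{theorem}\label{thm:upper}
Let $\Lambda$ be a finitely generated subgroup of $\Comm(\dG(\Sigma,I))$. Then
$\WP(\Lambda)$ is in $\PSPACE$ and $\CWP(\Lambda)$ is in $\EXPSPACE$.
\end{theorem}
This is proved in Section~\ref{sec:upper}. In Section~\ref{sec:free} we show that
both bounds are attained.

\begin{theorem}\label{thm:free}
Let $F$ be a free group of finite rank at least $122$, and let $H\le F$ have
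index two. Then the group $A_2(F)=\langle\Aut(F),\Aut(H)\rangle$ has a
$\PSPACE$-complete word problem and an $\EXPSPACE$-complete compressed word
problem.
\end{theorem}
Barnea et al.\ define a subgroup $S_2(F)$ of index at most two in $A_2(F)$. They
prove that it is simple for infinitely many ranks of $F$
\cite[Theorem~B]{BELRVW25}. Hence:

\begin{corollary}
For infinitely many ranks, $S_2(F)$ is a finitely generated simple group with a
$\PSPACE$-complete word problem and an $\EXPSPACE$-complete compressed word
problem.
\end{corollary}
For arbitrary graph groups we prove the following in Section~\ref{sec:graph}.

\begin{theorem}\label{thm:graph}
Let $G=\dG(\Sigma,I)$.
\begin{enumerate}[(1)]
\item If $G$ is Abelian, then every finitely generated subgroup of $\Comm(G)$ has
a word problem that can be solved in logarithmic space.
\item If $G$ is not Abelian, then there is a finitely generated
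$\Lambda\le\Comm(G)$ such that $\WP(\Lambda)$ is $\coNP$-hard and $\CWP(\Lambda)$
is $\coNEXP$-hard.
\item If $(\Sigma,I)$ has a two-pair, then there is a finitely generated
$\Lambda\le\Comm(G)$ such that $\WP(\Lambda)$ is $\PSPACE$-complete and
$\CWP(\Lambda)$ is $\EXPSPACE$-complete.
\end{enumerate}
\end{theorem}
Part (3) applies to every free group of finite rank at least two. By the time
hierarchy theorem, the compressed problems in (2) and (3) are not in
$\mathsf{P}$.

The proof of (2) also yields a result on automaton groups. A Mealy automaton over
an alphabet $X$ has finitely many states, and one transition
$s\xrightarrow{x|x'}s'$ with $x'\in X$ for each state $s$ and each $x\in X$. It
is \emph{bireversible} if each of the pairs $(s,x')$, $(s',x)$, $(s',x')$
determines the transition as well. Its states then define permutations of $X^*$,
which generate the group of the automaton.

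\begin{theorem}\label{thm:birev}
There is a bireversible automaton whose group has a $\coNP$-hard word problem and
a $\coNEXP$-hard compressed word problem. This group is not linear over any
field.
\end{theorem}
The link between bireversible automata and commensurators goes back to
\cite{MNS00}. Bondarenko and Kivva \cite[Question~1]{BoKi17} asked whether the
groups of such automata are always linear.

\section{The upper bound}\label{sec:upper}

\noindent{\it Proof of Theorem~\ref{thm:upper}.}
Let $G=\dG(\Sigma,I)$. It suffices to treat $\WP(\Lambda)$, since an SLP can be
expanded in exponential space.

For each generator $\phi\colon H\to H'$, fix representatives for the right cosets
of $H$, including $1$. They are the states of a finite transducer with initial
state $1$. If $ra=hr'$ for representatives $r,r'$, a letter $a\in\Sigma^{\pm1}$,
and $h\in H$, then on input $a$ the transducer moves from $r$ to $r'$ and outputs
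a fixed word for $\phi(h)$. After reading any word for $hr$, it is therefore in
state $r$ and has output a word for $\phi(h)$.

Given $\phi_n\cdots\phi_1$, feed the output of the transducer for $\phi_i$ into
the one for $\phi_{i+1}$. The resulting transducer has $2^{O(n)}$ states. A
transition outputs $2^{O(n)}$ letters, and it can be simulated in polynomial
space by passing on one letter at a time. The state reached depends only on the
group element that was read. So $G$ acts from the right on the reachable states.
The stabilizer of the initial state is the domain $D$ of
$\phi=\phi_n\circ\cdots\circ\phi_1$, and on a word for $g\in D$ the output
represents $\phi(g)$.

Since $G$ has unique roots, $\phi$ is trivial in $\Comm(G)$ if and only if it is
the identity on $D$. For a reachable state $s$, let $u_s$ be the
lexicographically first among the shortest words leading to $s$. By Schreier's
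lemma, $D$ is generated by the words $g=u_s\,a\,u_{sa}^{-1}$ with $a\in\Sigma$.
Reachability and distances in the state graph can be computed in polynomial space
by Savitch's theorem. Hence so can the $j$-th letter of $u_s$, for $j$ given in
binary. For each generator $g$ we thus have a word of length $2^{O(n)}$ for
$g^{-1}\phi(g)$, any letter of which can be computed in polynomial space. We run
the logarithmic space algorithm for $\WP(G)$ on each of these words, recomputing
input letters whenever they are needed. \qed

\section{Periodic permutations}\label{sec:periodic}

For the lower bounds it is convenient to work with total maps. A permutation $f$
of a group $G$ is \emph{periodic} if there are a subgroup $H$ of finite index,
called a \emph{period}, and a homomorphism $\phi\colon H\to G$ such that
\begin{equation}\label{eq:periodic}
f(hg)=\phi(h)f(g)\qquad\text{for all } h\in H,\ g\in G .
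\end{equation}
Then $\phi(h)=f(h)f(1)^{-1}$, so $\phi$ is injective. Moreover, $f$ induces a
bijection from the right cosets of $H$ to those of $\phi(H)$. Thus $\phi(H)$ has
the same index as $H$, and $\phi$ defines an element $[f]\in\Comm(G)$. The
periodic permutations form a group $\Per(G)$, and $f\mapsto[f]$ is a
homomorphism.

We call $f$ \emph{binary} if it has a period of index at most two. Automorphisms
and right translations $R_x\colon g\mapsto gx$ are binary. If $G$ is free of
finite rank at least three and $f$ is binary, then $[f]\in A_2(G)$.

We need three constructions of periodic permutations. The first one makes a
non-injective map reversible.

\begin{lemma}\label{lem:lift}
Let $\rho\colon K\to B$ be an epimorphism of finitely generated free groups,
where $K$ has larger rank than $B$. Let $B'\le B$ have index two, let
$r\in B\setminus B'$, and let $\psi\colon B'\to B$ be an epimorphism. Define
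$\Psi\colon B\to B$ by $\Psi(b)=\Psi(br)=\psi(b)$ for $b\in B'$. Then there is a
binary $f\in\Per(K)$ with $\rho f=\Psi\rho$.
\end{lemma}

\begin{proof}
We use the following fact \cite[Proposition~I.2.12]{LySch77}. Given an
epimorphism from a finitely generated free group onto a free group, the source is
a free product of a factor that is mapped isomorphically onto the target and a
factor that is mapped to $1$.

Applied to $\rho$, this gives a basis of $K$ with an element $s\in\ker\rho$. Let
$H'$ consist of the elements with even exponent sum in $s$. Then $\rho(H')=B$.
Let $H=\rho^{-1}(B')$. Both $H$ and $H'$ have index two in $K$, so they have the
same rank. Apply the fact to $\psi\rho\colon H\to B$ and to $\rho\colon H'\to B$.
The two factors that are mapped to $1$ have equal ranks. Hence there is an
isomorphism $\phi\colon H\to H'$ with $\rho\phi=\psi\rho$. Choose
$\tilde r\in\rho^{-1}(r)$, and put $f(h)=\phi(h)$ and $f(h\tilde r)=\phi(h)s$ for
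$h\in H$. \qed
\end{proof}

\begin{example}\label{ex:half}
Let $\pi\colon F(a,b)\to\Z$ be given by $\pi(a)=\pi(b)=1$, and let $s=a^{-1}b$.
The assignment
$$a^2\mapsto a,\qquad s\mapsto s^2,\qquad asa^{-1}\mapsto sas^{-1}a^{-1}$$
defines an isomorphism $\phi$ between two subgroups of index two. With
$f(h)=\phi(h)$ and $f(ha)=\phi(h)s$ we get $\pi(f(g))=\lfloor\pi(g)/2\rfloor$ for
all $g$. So for $i<M$, the parity of $\pi(f^i(g))$ is the $i$-th binary digit of
$\pi(g)\bmod 2^M$.
\end{example}

The second construction embeds a wreath product. Let $K$ be a group. A function
$\lambda\colon K\to A$ is \emph{periodic}, with period $H$, if $H$ has finite
index and $\lambda(hg)=\lambda(g)$ for all $h\in H$, $g\in K$. Let $\Lamp(K)$ be
the group of all permutations of $K\times A$ of the form
\begin{equation}\label{eq:lamp}
\theta\colon(g,c)\mapsto(f(g),\lambda(g)c),
\end{equation}
where $f\in\Per(K)$ and $\lambda$ is periodic. We regard $f$ and $\lambda$
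themselves as elements of $\Lamp(K)$. Functions are then multiplied pointwise,
and $f^{-1}\lambda f=\lambda\circ f$.

Let $K^+=K*F(\{\zeta_c\mid c\in A\})$, and let $g\mapsto\bar g$ be the retraction
$K^+\to K$ that erases all $\zeta_c$.

\begin{lemma}\label{lem:plus}
There is a homomorphism $\Lamp(K)\to\Per(K^+)$, $\theta\mapsto\theta^+$, with the
following properties.
\begin{enumerate}[(1)]
\item If $\theta\neq1$, then $[\theta^+]\neq1$.
\item If $f$ and $\lambda$ in \eqref{eq:lamp} have a common period of index at
most two, then $\theta^+$ is binary.
\item For $g\in K^+$, $k\in K$, and $c\in A$ we have
$\overline{f^+(g)}=f(\bar g)$ and
$$\lambda^+(1)=1,\qquad\lambda^+(gk)=\lambda^+(g)\,k,\qquad
\lambda^+(g\zeta_c)=\lambda^+(g)\,\zeta_{\lambda(\bar g)c}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $K^+=N\rtimes K$, where $N$ is free with basis $k\zeta_ck^{-1}$,
$(k,c)\in K\times A$. The permutation $\theta$ of the index set induces an
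automorphism $\alpha$ of $N$. Define $\theta^+(nk)=\alpha(n)f(k)$ for $n\in N$,
$k\in K$. This is a permutation of $K^+$, it depends homomorphically on $\theta$,
and (3) follows directly.

Let $H$ be a common period of $f$ and $\lambda$, with $\phi$ as in
\eqref{eq:periodic}. For $h\in H$ we have
$\alpha(hnh^{-1})=\phi(h)\alpha(n)\phi(h)^{-1}$, as one checks on the basis of
$N$. Hence $\phi^+(nh)=\alpha(n)\phi(h)$ is a homomorphism on $NH$, and
$\theta^+(gg')=\phi^+(g)\theta^+(g')$ for $g\in NH$, $g'\in K^+$. So $NH$ is a
period of $\theta^+$. Its index is that of $H$ in $K$, which gives (2).

If $[\theta^+]=1$, then $\phi^+$ fixes a positive power of each basis element of
$N$. Since it permutes this basis according to $\theta$, we get $\theta=1$. \qed
\end{proof}

The third construction extends a permutation from a retract. It is close in
spirit to the comparison of graph products in \cite{JaSw01}. Let $W=K*L$. We call
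$f\in\Per(W)$ \emph{type-preserving} if $f(yK)=f(y)K$ and $f(yL)=f(y)L$ for all
$y\in W$. These permutations form a subgroup $\Per_0(W)$. If $L=1$, then
$\Per_0(W)=\Per(K)$.

\begin{lemma}\label{lem:extend}
Let $E_K$ and $E_L$ be subgroups of a group $E$. Let $G$ be the quotient of
$E*K*L$ in which $K$ is made to commute with $E_K$, and $L$ with $E_L$. Then
there is a homomorphism $\Per_0(K*L)\to\Per(G)$, $f\mapsto\hat f$, such that
$[f]\neq1$ implies $[\hat f]\neq1$. If $f$ is binary, then so is $\hat f$.
\end{lemma}

\begin{proof}
Erasing $E$ gives a retraction $\rho\colon G\to W=K*L$. For $y\in W$ put
$$\delta_f(y,x)=\begin{cases} f(y)^{-1}f(yx)&\text{if } x\in K\cup L,\\
x&\text{if } x\in E.\end{cases}$$
This element lies in the same factor as $x$. The rule
$(g,y)\cdot x=(g\,\delta_f(y,x),\,y\rho(x))$ defines right actions of $E$, $K$,
and $L$ on $G\times W$. The actions of $K$ and $E_K$ commute, and so do those of
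$L$ and $E_L$. Hence $G$ acts. Let $\hat f(g)$ be the first coordinate of
$(f(1),1)\cdot g$. Then $\hat f$ is the unique map with
\begin{equation}\label{eq:rec}
\hat f(1)=f(1),\qquad \hat f(gx)=\hat f(g)\,\delta_f(\rho(g),x)\quad
(x\in E\cup K\cup L).
\end{equation}
By induction, $\rho\hat f=f\rho$. Since
$\delta_{ff'}(y,x)=\delta_f(f'(y),\delta_{f'}(y,x))$, the map $\hat f\hat f'$
satisfies \eqref{eq:rec} for $ff'$. The identity extends to the identity. So
$f\mapsto\hat f$ is a homomorphism into the permutations of $G$.

Let $H$ and $\phi$ be as in \eqref{eq:periodic}. Then
$\delta_f(hy,x)=\delta_f(y,x)$ for $h\in H$. By \eqref{eq:rec} it follows that
$\hat f(hg)=\hat\phi(h)\hat f(g)$ for $h\in\rho^{-1}(H)$ and $g\in G$, where
$\hat\phi(h)=\hat f(h)f(1)^{-1}$. This identity forces $\hat\phi$ to be a
homomorphism. So $\rho^{-1}(H)$ is a period of $\hat f$, of the same index as
$H$. Finally, $\rho\hat\phi=\phi\rho$. If $\hat\phi$ is the identity on a
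subgroup of finite index, then $\phi$ is the identity on its image under $\rho$.
\qed
\end{proof}

\section{Circuits and commutators}\label{sec:circuits}

All our reductions have the following form.

\begin{definition}\label{def:sim}
A finite set $S\subseteq\Per(G)$ \emph{simulates} a language $\cL$ if from a word
$w$ one can compute in polynomial time an SLP $\dA_w$ over $S^{\pm1}$ such that
\begin{itemize}
\item $\val(\dA_w)=1$ in $\Per(G)$ if $w\in\cL$, and
\item $[\val(\dA_w)]\neq1$ in $\Comm(G)$ if $w\notin\cL$.
\end{itemize}
The simulation is \emph{explicit} if $|\val(\dA_w)|$ is bounded by a polynomial
in $|w|$.
\end{definition}
In this situation $\cL$ reduces to $\CWP(\Lambda)$, where $\Lambda\le\Comm(G)$ is
generated by the image of $S$. If the simulation is explicit, then $\cL$ also
reduces to $\WP(\Lambda)$. The map from Lemma~\ref{lem:extend} preserves
simulations and explicit simulations.

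Fix a set $\Omega$, finitely many \emph{basic subsets} of $\Omega$, and finitely
many \emph{basic maps} $\Omega\to\Omega$. A \emph{circuit} is a directed acyclic
graph whose gates define subsets of $\Omega$. A gate is one of the following: a
basic subset, the complement of an earlier gate, the intersection of two earlier
gates, or the preimage $\theta^{-k}(U)$ of an earlier gate $U$ under a power of a
basic map. The exponent $k\geq1$ is written in binary. Given a gate $U$, the set
\begin{equation}\label{eq:double}
V_n=\textstyle\bigcap_{0\le i<n}\theta^{-ik}(U)
\end{equation}
needs only $O(\log n)$ further gates, because
$V_{2m}=V_m\cap\theta^{-mk}(V_m)$ and $V_{m+1}=U\cap\theta^{-k}(V_m)$.

To handle ordinary and compressed problems together, we attach to an input $w$ a
bound $T\geq|w|+2$. It is polynomial in $|w|$ for the classes $\NP$, $\coNP$, and
$\PSPACE$. It is exponential in a polynomial for $\NEXP$, $\coNEXP$, and
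$\EXPSPACE$. A circuit that depends on $w$ is \emph{small} if it can be computed
in time polynomial in $|w|$, has depth $O(\log T)$, and has exponents bounded by
$T^{O(1)}$. An SLP is \emph{small} if it can be computed in time polynomial in
$|w|$ and generates a word of length $T^{O(1)}$. For polynomial $T$, small SLPs
thus give explicit simulations.

The next lemma is Barrington's construction \cite{Bar89}. Assume that the basic
maps are permutations, and let $\Theta$ be the free group on them. We work in
$A^\Omega\rtimes\Theta$, where $\theta^{-1}\lambda\theta=\lambda\circ\theta$. For
$c\in A$ and $U\subseteq\Omega$, let $c^U\in A^\Omega$ be the function with value
$c$ on $U$ and $1$ elsewhere.

\begin{lemma}\label{lem:barrington}
If $U$ has a small circuit and $c\in A$, then $c^U$ is represented by a small
SLP. Its terminals are basic maps, their inverses, and functions $d^V$, where
$d\in A$ and $V$ is $\Omega$ or a basic subset.
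\end{lemma}

\begin{proof}
Take one nonterminal for each gate and each element of $A$. Writing $c=[c_1,c_2]$,
the productions are given by
$$c^{\Omega\setminus U}=c^\Omega\,(c^{-1})^U,\qquad
c^{U\cap V}=[c_1^U,c_2^V],\qquad
c^{\theta^{-k}(U)}=\theta^{-k}c^U\theta^k .$$
The powers $\theta^{\pm k}$ are produced by repeated squaring. If all exponents
are at most $k\geq1$, then by induction a gate of depth $d$ yields words of
length at most $4^dk$. \qed
\end{proof}

A \emph{shift circuit} is a circuit for $\Omega=\{0,1\}^\N$ whose only basic
subset is $\{\xi\mid\xi_0=0\}$ and whose only basic map is the shift
$\xi_0\xi_1\cdots\mapsto\xi_1\xi_2\cdots$. The set $X$ that it defines depends on
finitely many coordinates. A shift circuit can also be read over any set with one
basic map $\theta$ and one basic subset $U$. It then defines
$\{g\mid\xi(g)\in X\}$, where the \emph{itinerary} $\xi(g)\in\{0,1\}^\N$ has
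$\xi_i(g)=0$ if and only if $\theta^i(g)\in U$.

The following is a version of the Cook--Levin construction.

\begin{lemma}\label{lem:machine}
\begin{enumerate}[(1)]
\item Let $\cL$ be in $\NP$ or $\NEXP$. For an input $w$ there is a small shift
circuit for a set $X$ such that $w\in\cL$ if and only if $X\neq\emptyset$.
\item Let $\cL$ be in $\PSPACE$ or $\EXPSPACE$. For an input $w$ there are an
even number $n\le T^{O(1)}$, computable in polynomial time, and a small shift
circuit for a set $X$ depending only on $\xi_0,\dots,\xi_{n-1}$, such that
$$w\in\cL\iff\exists\xi_{n-1}\forall\xi_{n-2}\cdots\exists\xi_1\forall\xi_0:\
\xi\in X .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Consider (2). The two classes equal alternating polynomial and alternating
exponential time, respectively \cite{CKS81}. Hence, for suitable $T$ and an even
$m$ with $|w|\le m\le T$, there is a fixed deterministic one-tape machine with
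the following properties. It starts with $w$ on one track and bits
$y_0\cdots y_{m-1}$ on a second track. It halts in fewer than $T$ steps on cell
$0$. Finally, $w\in\cL$ if and only if
$$\exists y_{m-1}\forall y_{m-2}\cdots\exists y_1\forall y_0:\
\text{the machine accepts.}$$

Encode each cell of the $T\times T$ computation table by $r$ bits, where $r$ is a
constant. Store bit $l$ of cell $j$ at time $i$ in the coordinate
$2(r(iT+j)+l)+1$. Store $y_j$ in the coordinate $2rT^2+2rj+(j\bmod2)$. Let
$n=2rT^2+2rm$, and let $X$ express that the table is the accepting computation on
$w$ and $y$. The bits $y_j$ get the correct quantifiers in the correct order, and
the table is quantified existentially after them. So the equivalence holds.

The set $X$ is defined by conditions that involve a bounded number of coordinates
each. Apart from $O(|w|+1)$ single conditions, these fall into a bounded number
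of families. The conditions on the first row come in families of translates by
multiples of $4r$. The transition conditions come in families of translates by
multiples of $2r$ and of $2rT$. Each family is handled by applying
\eqref{eq:double} at most twice, and the results are combined by a balanced tree
of intersections. This circuit is small. For (1), use the same set $X$ for a
machine that verifies the witness $y$. \qed
\end{proof}

\section{Free groups}\label{sec:free}

In this section we prove:

\begin{proposition}\label{prop:free}
There is a finite set of binary periodic permutations of the free group of rank
$122$ that simulates every language in $\EXPSPACE$ and explicitly simulates every
language in $\PSPACE$.
\end{proposition}
We use the free groups $K_0=F(a,b)$, $K_1=K_0^+$, and $K_2=K_1^+$, of ranks $2$,
$62$, and $122$. A function on $K_0$ will write down a truth table, permutations
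of $K_1$ will evaluate it, and a function on $K_1$ will test the result.

Let $\cL$ be a language in one of the two classes, let $w$ be an input, and take
$n$ and $X$ from Lemma~\ref{lem:machine}(2).

\subsection{Evaluating a truth table}

A \emph{table of order $k$} is a sequence $v=(v_j)_{0\le j<4^k}$ of bits such
that $v_j$ depends only on the binary digits $j_0,j_2,\dots,j_{2k-2}$ of $j$. If
$k\geq1$, then $v$ is a concatenation of blocks of the form $(p,q,p,q)$.
Replacing each block by the bit $1-pq$ gives a table $v'$ of order $k-1$. Two
such steps apply the quantifiers $\exists j_2\forall j_0$, since
$\neg\forall\neg\forall=\exists\forall$.

Let $B=F(t,x,y,z)$, and encode a table by
$$\langle v\rangle=z^{v_0}t\;z^{v_1}t\cdots z^{v_{4^k-1}}t\ \in B .$$
For a basis letter $s$, let $B_s$ be the subgroup of elements with even exponent
sum in $s$. It has a basis consisting of $s^2$, the other three letters, and
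their conjugates by $s$. We define three homomorphisms, where basis elements that
are not listed are mapped to $1$:
\begin{align*}
\psi_1\colon B_t\to B:\quad& t^2\mapsto t,\quad z\mapsto x,\quad
  tzt^{-1}\mapsto y,\quad x\mapsto z;\\
\psi_2\colon B_x\to B:\quad& t\mapsto t,\quad xtx^{-1}\mapsto t,\quad
  xyx^{-1}\mapsto z^{-1},\quad z\mapsto x,\quad xzx^{-1}\mapsto y;\\
\psi_3\colon B_t\to B:\quad& t^2\mapsto zt,\quad x\mapsto x,\quad
  y\mapsto y,\quad z\mapsto z .
\end{align*}
All three are surjective. Let $\psi=\psi_3\psi_2\psi_1$, a homomorphism defined
on a subgroup of $B$.

\begin{lemma}\label{lem:eval}
If $v$ is a table of order at least one, then $\psi(\langle v\rangle)$ is defined
and equals $\langle v'\rangle$.
\end{lemma}

\begin{proof}
It suffices to consider one block. We claim that
$$(z^pt\,z^qt)^2\ \overset{\psi_1}{\longmapsto}\ (x^py^qt)^2\
\overset{\psi_2}{\longmapsto}\ z^{-pq}t^2\
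\overset{\psi_3}{\longmapsto}\ z^{1-pq}t .$$
The first step holds since $z^ptz^qt=z^p(tzt^{-1})^qt^2$. The second is clear for
$p=0$. For $p=1$ it follows from
$(xy^qt)^2=(xyx^{-1})^q(xtx^{-1})\,x^2\,y^q\,t$. The third is immediate. \qed
\end{proof}
From now on, $v$ is the table of order $n$ in which $v_j=1$ if and only if the
sequences starting with $j_0j_2\cdots j_{2n-2}$ belong to $X$. Let $B_n$ be the
subgroup of all $g\in B$ such that $\psi^n(g)$ is defined and lies in $B_z$. By
Lemmas~\ref{lem:machine}(2) and~\ref{lem:eval}, $\psi^n(\langle v\rangle)$ is
$zt$ if $w\in\cL$, and $t$ otherwise. Thus
\begin{equation}\label{eq:member}
w\notin\cL\iff\langle v\rangle\in B_n .
\end{equation}

Fix distinct elements $\sigma_0,\sigma_1,\sigma_2,\sigma_3\in A\setminus\{1\}$.
Define an epimorphism $\rho\colon K_1\to B$ by
$$\zeta_{\sigma_0}\mapsto t,\qquad\zeta_{\sigma_1}\mapsto zt,\qquad
\zeta_{\sigma_2}\mapsto x,\qquad\zeta_{\sigma_3}\mapsto y,$$
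and by mapping $a$, $b$, and all other $\zeta_c$ to $1$. Lemma~\ref{lem:lift}
gives binary $e_1,e_2,e_3\in\Per(K_1)$ such that $\rho(e_i(g))=\psi_i(\rho(g))$
whenever the right-hand side is defined. Put $e=e_3e_2e_1$ and
$H_s=\rho^{-1}(B_s)$. Then the subgroup $D=\rho^{-1}(B_n)$ satisfies
\begin{equation}\label{eq:D}
D=e^{-n}(H_z)\cap\bigcap_{0\le i<n}e^{-i}
\big(H_t\cap e_1^{-1}(H_x)\cap e_1^{-1}e_2^{-1}(H_t)\big).
\end{equation}

\subsection{Writing a truth table}

Let $\pi\colon K_0\to\Z$ and $f\in\Per(K_0)$ be as in Example~\ref{ex:half}, and
put $M=4n$. For $g\in K_0$ let $j=\pi(g)\bmod2^M$, and define
$$\lambda(g)=\begin{cases}\sigma_{v_j}&\text{if } j<4^n,\\
1&\text{otherwise.}\end{cases}$$
Take $f$ as the basic map and $\pi^{-1}(2\Z)$ as the basic subset of $K_0$. The
first $M$ bits of the itinerary of $g$ are the binary digits of $j$. The
condition $j<4^n$ has a small circuit by \eqref{eq:double}. A circuit that tests
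$v_j=1$ is obtained from the circuit for $X$ by doubling all exponents. So
$\lambda=\sigma_0^{U_0}\sigma_1^{U_1}$ for sets $U_0,U_1$ with small circuits.
By Lemma~\ref{lem:barrington}, $\lambda\in\Lamp(K_0)$ has a small SLP. Replacing
each terminal $\theta$ by $\theta^+$, we get a small SLP for
$\lambda^+\in\Per(K_1)$. Its terminals come from a fixed finite set, and they are
binary by Lemma~\ref{lem:plus}(2).

Let $a'=\zeta_1a$ and $b'=\zeta_1b$. Together with the $\zeta_c$ they form a
basis of $K_1$. Let $\tau$ be the automorphism with $\tau(a')=a'b'$ and
$\tau(b')=a'$ that fixes every $\zeta_c$. Then $\omega=\tau^M(a')$ is a positive
word in $a',b'$. Its length $\ell$ in these letters is a Fibonacci number with
$4^n=2^{M/2}\le\ell\le2^M$. The right translation by $\omega$ has a small SLP,
because
$$R_\omega=\tau^MR_{a'}\tau^{-M}.$$
Finally, let $H_0=\{g\in K_1\mid\pi(\bar g)\text{ is even}\}$. By
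Lemma~\ref{lem:plus}(3),
\begin{equation}\label{eq:C}
C:=\{g\in K_1\mid\pi(\bar g)\equiv0\bmod2^M\}
=\bigcap_{0\le i<M}(f^+)^{-i}(H_0).
\end{equation}

\begin{lemma}\label{lem:write}
For every $g\in C$ we have
$\rho(\lambda^+(g\omega))=\rho(\lambda^+(g))\,\langle v\rangle$.
\end{lemma}

\begin{proof}
Write $\omega=\zeta_1k_0\,\zeta_1k_1\cdots\zeta_1k_{\ell-1}$ with
$k_j\in\{a,b\}$. By Lemma~\ref{lem:plus}(3),
$$\lambda^+(g\omega)=\lambda^+(g)\;\zeta_{c_0}k_0\cdots
\zeta_{c_{\ell-1}}k_{\ell-1},\qquad c_j=\lambda(\bar gk_0\cdots k_{j-1}).$$
We have $\pi(\bar gk_0\cdots k_{j-1})\equiv j\bmod2^M$ and $j<\ell\le 2^M$. Hence
$\rho(\zeta_{c_j})=z^{v_j}t$ for $j<4^n$, and $\rho(\zeta_{c_j})=1$ for the
remaining $j$. \qed
\end{proof}

\subsection{Testing the result}

\noindent{\it Proof of Proposition~\ref{prop:free}.}
Consider the set
$$U=\{g\in C\mid\lambda^+(g)\in D\text{ and }\lambda^+(g\omega)\in D\}.$$
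If $g\in U$, then $\langle v\rangle\in B_n$ by Lemma~\ref{lem:write}, since $B_n$
is a subgroup. Conversely, if $\langle v\rangle\in B_n$, then $1\in U$. By
\eqref{eq:member}, $U$ is therefore empty if and only if $w\in\cL$.

We now work in $\Lamp(K_1)$. Take $f^+,e_1,e_2,e$ as basic maps and
$H_0,H_t,H_x,H_z$ as basic subsets. By \eqref{eq:D}, \eqref{eq:C}, and
\eqref{eq:double}, the sets $C$ and $D$ have small circuits. So all $c^C$ and
$c^D$ have small SLPs. Choose $c=[c_1,[c_2,c_3]]\neq1$ in $A$. Then
$$c^U=\Big[\,c_1^C,\ \big[\,(\lambda^+)^{-1}c_2^D\,\lambda^+,\
(\lambda^+R_\omega)^{-1}c_3^D\,(\lambda^+R_\omega)\,\big]\Big].$$
Hence $c^U$ has a small SLP as well. Replace $e$ by $e_3e_2e_1$ in it. Each
terminal is then a binary permutation of $K_1$, or a function with a period of
index at most two. The set of terminals does not depend on $\cL$ or $w$.

Apply Lemma~\ref{lem:plus} once more. We obtain a small SLP for
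$(c^U)^+\in\Per(K_2)$ over a fixed finite set of binary permutations. If
$w\in\cL$, then $(c^U)^+=1$. If $w\notin\cL$, then $c^U\neq1$, and hence
$[(c^U)^+]\neq1$. \qed

\medskip\noindent{\it Proof of Theorem~\ref{thm:free}.}
Write $F=E*K_2$. Apply Lemma~\ref{lem:extend} with $K=K_2$ and $L=E_K=E_L=1$ to
the set from Proposition~\ref{prop:free}. The resulting permutations of $F$ are
binary, so their classes lie in $A_2(F)$. This proves hardness, and
Theorem~\ref{thm:upper} gives the upper bounds. \qed

\section{A free product of two finite groups}\label{sec:finite}

A periodic permutation of a free subgroup need not extend to the surrounding
graph group. To reach every non-Abelian graph group, we construct a simulation by
type-preserving permutations. Let
$$W=K*L,\qquad K=\dF_2^2\times V,\qquad V=\dF_2^5,\qquad L=\dF_2^2 .$$
The group $A$ acts on $K$ by permuting the coordinates of $V$.

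Let $\lambda\colon W\to\Aut(K)$ satisfy $\lambda(hyk)=\lambda(y)$ for all
$y\in W$, all $k\in K$, and all $h$ in a subgroup $H$ of finite index. Define
$\tilde\lambda\colon W\to W$ on a reduced word $s_1\cdots s_m$ by replacing each
syllable $s_i\in K$ with $\lambda(s_1\cdots s_{i-1})(s_i)$. The syllables can be
recovered from left to right, so $\tilde\lambda$ is a permutation. We have
$\tilde\lambda(1)=1$ and, for all $y\in W$, $k\in K$, $l\in L$,
\begin{equation}\label{eq:tilde}
\tilde\lambda(yk)=\tilde\lambda(y)\cdot\lambda(y)(k),\qquad
\tilde\lambda(yl)=\tilde\lambda(y)\cdot l .
\end{equation}
By induction, $\tilde\lambda(hy)=\tilde\lambda(h)\tilde\lambda(y)$ for $h\in H$.
Thus $\tilde\lambda\in\Per_0(W)$. The same construction works with $K$ and $L$
exchanged.

Let $\alpha\colon W\to\dF_2$ be the homomorphism that is the second coordinate on
$K$ and zero on $L$. Let $\beta\colon W\to\dF_2$ be the second coordinate on $L$
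and zero on $K$. The construction gives $P,Q\in\Per_0(W)$, which act on a
syllable preceded by $y$ as follows:
\begin{align*}
P&\colon\ (k_1,k_2,v)\mapsto(k_1,\ k_2+k_1\beta(y),\ v)&&\text{on } K,\\
Q&\colon\ (l_1,l_2)\mapsto(l_1,\ l_2+l_1\alpha(y))&&\text{on } L .
\end{align*}
We take $R=QP$ as the basic map and $\ker\beta$ as the basic subset of $W$. The
itinerary of $y$ is then given by $\xi_i(y)=\beta(R^i(y))$. Let
$Y=\{kl\mid k\in K\setminus\{1\},\ l\in L\setminus\{1\}\}$. This set generates a
free submonoid $Y^*$ of $W$.

\begin{lemma}\label{lem:indep}
Every finite sequence of bits is a prefix of $\xi(y)$ for some $y\in Y^*$.
\end{lemma}

\begin{proof}
Consider the words $y=k_0l_0\cdots k_{m-1}l_{m-1}$ with $k_j=(1,a_j,0)$ and
$l_j=(1,b_j)$. Identify $y$ with the column vector whose entries are
$\sum_ja_jt^j$ and $\sum_jb_jt^j$, taken in $\dF_2[[t]]/(t^m)$. The map $P$ adds
$\sum_{i<j}b_i$ to $a_j$, and $Q$ adds $\sum_{i\le j}a_i$ to $b_j$. With
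$u=(1+t)^{-1}$, the map $R$ therefore acts by the matrix
$$J=\begin{pmatrix}1&0\\u&1\end{pmatrix}\begin{pmatrix}1&tu\\0&1\end{pmatrix}
=\begin{pmatrix}1&\ tu\\u&\ 1+tu^2\end{pmatrix}.$$
Moreover, $\xi_i(y)$ is the coefficient of $t^{m-1}$ in $u\cdot(0,1)J^iy$. This
is an $\dF_2$-linear function of $y$. It suffices to show, for each $N$, that
$\xi_0,\dots,\xi_{N-1}$ are linearly independent when $m$ is large.

The matrix $J$ has determinant $1$ and a non-constant trace. So neither of its
eigenvalues is algebraic over $\dF_2$. Hence $p(J)$ is invertible over $\dF_2(t)$
for every non-zero polynomial $p$ over $\dF_2$, and the row $u\cdot(0,1)p(J)$ is
non-zero. Choose $m$ such that this row is non-zero modulo $t^m$ for each of the
finitely many $p\neq0$ of degree less than $N$. Fix such a $p$, and suppose that
an entry of its row contains the monomial $t^j$ with $j<m$. Let $y$ have
$t^{m-1-j}$ in the corresponding position and $0$ in the other. Then the linear
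combination of the $\xi_i$ given by $p$ has value $1$ at $y$. \qed
\end{proof}

\begin{proposition}\label{prop:finite}
There is a finite subset of $\Per_0(W)$ that simulates every language in
$\coNEXP$ and explicitly simulates every language in $\coNP$.
\end{proposition}

\begin{proof}
Let $y\mapsto\bar y$ denote the projection $W\to(K/V)*L$. The maps $P$ and $Q$
neither read nor change the $V$-components, so they induce permutations of
$(K/V)*L$. Call a periodic function $\lambda\colon W\to A$ \emph{admissible} if
it is constant on each coset $yK$ and $\lambda(y)$ depends only on $\bar y$. The
admissible functions form a group, which contains all $c^W$ and $c^{\ker\beta}$
and is closed under $\lambda\mapsto\lambda\circ R^{\pm1}$.

For admissible $\lambda$, the permutation $\tilde\lambda$ changes only
$V$-components, so it preserves $\bar y$. Comparing syllables, we get
$$\widetilde{\lambda\mu}=\tilde\lambda\tilde\mu\qquad\text{and}\qquad
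R^{-1}\tilde\lambda R=\widetilde{\lambda\circ R}$$
for admissible $\lambda,\mu$. Hence the identities in the proof of
Lemma~\ref{lem:barrington} remain valid in $\Per_0(W)$. Let $S$ consist of $R$
and the permutations $\tilde\lambda$ for $\lambda=c^W$ and
$\lambda=c^{\ker\beta}$, where $c\in A$.

Let $\cL$ be in $\coNP$ or $\coNEXP$, and let $w$ be an input. Apply
Lemma~\ref{lem:machine}(1) to the complement of $\cL$, and put
$U=\{y\mid\xi(y)\in X\}$. Fix $c\neq1$ and let $\lambda=c^U$. Then
$\tilde\lambda$ has a small SLP over $S^{\pm1}$. If $w\in\cL$, then
$U=\emptyset$ and $\tilde\lambda=1$.

If $w\notin\cL$, then Lemma~\ref{lem:indep} gives some $y\in U\cap Y^*$. Choose
$kl\in Y$ such that $c$ moves $k$. In every positive power of $ykl$, the map
$\tilde\lambda$ changes the syllable $k$ that follows the prefix $y$. Every
subgroup of finite index contains such a power. Since $\tilde\lambda(1)=1$, the
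map $\tilde\lambda$ agrees on a period with its virtual automorphism. Therefore
$[\tilde\lambda]\neq1$. \qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:birev}.}
Let $f$ belong to the set $S$ from the last proof, with $H$ and $\phi$ as in
\eqref{eq:periodic}. Define a Mealy automaton over $Y$ whose states are the right
cosets of $H$, with the transitions
$$Hy\xrightarrow{\ x\,|\,x'\ }Hyx,\qquad x'=f(y)^{-1}f(yx).$$
The output $x'$ does not depend on the representative $y$. It lies in $Y$ because
$f$ is type-preserving. The source and the output determine $x$, as $f$ is
injective. The target and the input clearly determine the source. The target and
the output determine the coset $\phi(H)f(yx)x'^{-1}=\phi(H)f(y)$, and hence $Hy$.
So the automaton is bireversible. Since $f(1)=1$, the state $H$ acts on $Y^*$ as
$f$.

The disjoint union of these automata for $f\in S$ is bireversible, and its group
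contains the restriction of $\langle S\rangle$ to $Y^*$. In the last proof,
$\tilde\lambda$ moves a word from $Y^*$ whenever $w\notin\cL$. This gives both
lower bounds.

For each $N$, the first $N$ bits of the itinerary partition $W$ into $2^N$ sets
$U$. All of them meet $Y^*$, so the functions $c^U$ yield a copy of $A^{2^N}$ in
the group. The group thus contains elementary Abelian $2$-groups and $3$-groups
of unbounded rank. For a prime $p$ different from the characteristic, an
elementary Abelian $p$-group of $d\times d$ matrices is diagonalizable over the
algebraic closure, and so has rank at most $d$. Hence the group is not linear.
\qed

\section{Graph groups}\label{sec:graph}

It remains to bring graph groups, up to finite index, into the form required by
Lemma~\ref{lem:extend}.

\begin{lemma}\label{lem:twopair}
If $(\Sigma,I)$ has a two-pair, then $\dG(\Sigma,I)$ has a subgroup of finite
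index of the form $E*_C(C\times K)$, where $K$ is free of rank $122$.
\end{lemma}

\begin{proof}
Let $u,v$ be a two-pair and let $C$ be generated by $I(u)\cap I(v)$. As this set
separates $u$ from $v$, we have $G=\dG(\Sigma,I)=G_1*_CG_2$. Here $G_1$ and $G_2$
are generated by subsets of $\Sigma$, with $u\in G_1\setminus C$ and
$v\in G_2\setminus C$. The subgroup $F=\langle u,v\rangle$ centralizes $C$. Let
$G_0$ be the kernel of the map $G\to(\Z/13)^2$ that counts $u$ and $v$.

Let $\mathcal T$ be the Bass--Serre tree of the splitting, and let $\varepsilon$
be its base edge. The translates of $\varepsilon$ under $F$ form a subtree
$\mathcal T'$, since $u$ fixes one end of $\varepsilon$ and $v$ fixes the other.
Every edge of $\mathcal T'$ has stabilizer $C$. In both $G_0\backslash\mathcal T$
and $(G_0\cap F)\backslash\mathcal T'$, the edges correspond to the elements of
$(\Z/13)^2$ and the vertices to the cosets of its two factors. So these quotients
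coincide, and they form the complete bipartite graph on $13+13$ vertices. A
spanning tree of this graph omits $144$ edges.

We can therefore lift a spanning tree and the omitted edges to $\mathcal T'$, and
choose the stable letters $t_1,\dots,t_{144}$ in $G_0\cap F$. The resulting
presentation is
$$G_0=\langle\,E_0,t_1,\dots,t_{144}\mid t_ict_i^{-1}=c\ \ (c\in C,\ 1\le i\le144)\,\rangle,$$
where $E_0\geq C$ is the amalgam of the vertex groups along the spanning tree.
Take $K=\langle t_1,\dots,t_{122}\rangle$ and
$E=\langle E_0,t_{123},\dots,t_{144}\rangle$. \qed
\end{proof}

The \emph{graph product} of groups $G_a$ ($a\in\Sigma$) is the quotient of their
free product in which $G_a$ and $G_b$ commute for all $(a,b)\in I$.

\begin{theorem}[{\cite[Theorem~1]{JaSw01}}]\label{thm:JS}
Let $(G_a)_{a\in\Sigma}$ and $(G'_a)_{a\in\Sigma}$ be families of groups. Suppose
that for every $a$, the groups $G_a$ and $G'_a$ have isomorphic subgroups of the
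same finite index. Then the two graph products over $(\Sigma,I)$ have isomorphic
subgroups of finite index.
\end{theorem}

\noindent{\it Proof of Theorem~\ref{thm:graph}.}
Part (1) follows from $\Comm(\Z^n)=\mathsf{GL}(n,\mathbb{Q})$ and \cite{LiZa77}.

For (2), let $u,v$ be distinct non-adjacent vertices, and let $K,L$ be the finite
groups from Section~\ref{sec:finite}. Let $G'$ be the graph product with
$\Z\times K$ at $u$, with $\Z\times L$ at $v$, and with $\Z$ at all other
vertices. Both $\Z$ and $\Z\times K$ have an infinite cyclic subgroup of index
$|K|$, and similarly for $L$. So $\Comm(G')\cong\Comm(G)$ by
Theorem~\ref{thm:JS}. The group $G'$ has the form in Lemma~\ref{lem:extend}, with
$E=G$, $E_K=\langle u,I(u)\rangle$, and $E_L=\langle v,I(v)\rangle$. Hence the
simulations from Proposition~\ref{prop:finite} carry over to $G'$.

For (3), let $G_0=E*_C(C\times K)$ be the subgroup from Lemma~\ref{lem:twopair}.
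Apply Lemma~\ref{lem:extend} with $E_K=C$ and $L=E_L=1$. The simulations from
Proposition~\ref{prop:free} carry over to $G_0$, and $\Comm(G_0)\cong\Comm(G)$.
The upper bounds are given by Theorem~\ref{thm:upper}. \qed

\section{Open problems}

Our classification has a gap. For non-complete graphs without a two-pair, such as
the cycle of length five, we only place the word problem between $\coNP$-hardness
and $\PSPACE$. The same gap remains for the group in Theorem~\ref{thm:birev}. The
permutations in Section~\ref{sec:finite} preserve lengths, so they offer no
substitute for the exponentially long word $\omega$.

We have not determined the complexity of the compressed word problem for
$\Aut(F)$ itself, when $F$ has rank at least three. Theorem~\ref{thm:free} shows
that a polynomial time algorithm for it could not extend to $A_2(F)$ in large
rank. Finally, we made no attempt to minimize the rank $122$, and we do not know
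whether Theorem~\ref{thm:free} holds in every rank at least two.

\end{document}
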